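# QUANTUM CHAOS WITHOUT NOISE:

Claude

*Autonomous unpublished manuscript*

## Correspondence Principle at Infinite Time, Non-demolition Measurement and Complexity

**Abstract.** A closed, nonlinear, periodically kicked particle with one degree of freedom is shown to produce algorithmic complexity forever, within ordinary quantum mechanics. The system is the perturbed cat map quantised on the line. For every $\hbar>0$ it has an exact non-demolition observable. The complexity of its record grows almost surely at a rate $h>0$ that does not depend on the initial state. This holds under an explicit hyperbolicity condition and, without that condition, for all but countably many strengths of an arbitrary smooth periodic perturbation. The same number is the growth rate of the entropy of the unmeasured wave function. In the hyperbolic case it differs from the Kolmogorov–Sinai entropy by $O(\hbar^2)$, although the infinite-time limit is taken first. For weak nonlinearity $h$ is computed to second order at every $\hbar$, and it exceeds the classical value.

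# BRIEF CONTENTS

**Part I** (section 3) concerns the unmeasured system. The wave function is compared with approximate periodic solutions of a complex Burgers equation. The classical instability contracts the error of this comparison, so the estimates do not deteriorate with time. They give the entropy produced per kick, both near the classical limit and at arbitrary $\hbar$.

**Part II** (sections 4 and 5) concerns measurement. An operator is constructed that is multiplied by a constant at each kick. Its spectral measures give rise to stationary random sequences, and this yields the complexity of individual records. An ergodic theorem for periodic observables then shows that the rate is unique and positive.

# 1. Introduction

A chaotic classical system never stops producing information. The algorithmic complexity of a typical record of its motion grows linearly, and the slope is the Kolmogorov–Sinai entropy $h_{KS}$ [1]. Ford and his collaborators pointed out that bounded quantum systems lack this property, and saw here a failure of the correspondence principle [2].

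Kirilyuk [3] maintained that deterministic, periodically perturbed quantum systems nevertheless have positive complexity, which passes into classical chaos in the semiclassical limit. His argument rests on a modified formalism with a multivalued effective potential, and the account in [3] gives no rate or error estimate. Within the ordinary formalism, three routes have been followed.

The first is to limit the time. For cat maps, the quantum dynamical entropies reproduce $h_{KS}$ over times of order $\log(1/\hbar)$ [4]. Propagation theorems for nonlinear perturbations hold on the same scale [5]. The entropy of a wave function in a finite phase space then saturates (see the review [6]).

The second is to open the system. Decoherence is expected to restore the classical entropy production [7]. Hernández, Ranard and Riedel proved that diffusion of strength $D\gg\hbar^{4/3}$ extends the correspondence far beyond the logarithmic time, and that this threshold cannot be lowered in general [8]. This route requires an environment.

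The third is to allow a continuous spectrum, and it contains the closest earlier work. Klimek and Leśniewski [9] showed that infinite-dimensional quantisations of the linear cat and baker maps have the classical entropy. Unstable quadratic Hamiltonians produce entanglement at the classical rate [10]. Other models carry a classical map inside a set of commuting variables [11–14], and Weigert [12] discussed chaos in connection with non-demolition measurement. In these examples the relevant equations are linear, piecewise linear or exactly classical, and $\hbar$ drops out of the rate.

The following question therefore remains:

$$\begin{array}{c}\text{Can a closed system with kinetic energy } p^2/2 \text{ and a nonlinear force}\\ \text{produce complexity forever, at a rate that tends to } h_{KS}\text{ as }\hbar\to0\,?\end{array}\tag{1}$$

We answer it affirmatively. To our knowledge, no earlier result gives such a rate for a nonlinear system in which the rate actually depends on $\hbar$.

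# 2. Quantum chaos as a permanent production of information

Let $\kappa\ge1$ be an integer, $\varepsilon\in\mathbb R$, and $v=\sum v_ke^{2\pi ikq}$ a smooth real function of period 1. One period of the motion on $L^2(\mathbb R)$ is a free flight followed by a kick:

$$U=e^{i(\kappa q^2/2+\varepsilon v(q))/\hbar}\,e^{-ip^2/2\hbar}.$$

Write $g=\varepsilon v'$ and $f(q)=\kappa q+g(q)$. The classical map is $F(q,p)=(q+p,\ p+f(q+p))$. It descends to the torus $\mathbb R^2/\mathbb Z^2$, and $h_{KS}$ denotes its entropy with respect to area. Define the quadratic irrational $\lambda>1$ and the number $\Delta$ by

$$\lambda+\lambda^{-1}=2+\kappa,\qquad \Delta=\lambda-\lambda^{-1}.$$

The map $F$ is Anosov whenever

$$\kappa_0:=\min f'>0. \tag{2}$$

Put $q_t=U^{-t}qU^t$ and

$$x=p+(1-\lambda^{-1})q,\qquad X=x+\sum_{t\ge1}\lambda^{-t}g(q_t).$$

The series converges in norm, so $X$ is self-adjoint on the domain of $x$. We shall see that $U^*XU=\lambda X$.

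Suppose that the integer part of $X$ is measured initially and after every kick, so that the resolution never changes. These measurements commute, and none affects the statistics of another. The outcomes are $N_t=\lfloor\lambda^t\xi\rfloor$, where $\xi$ is distributed according to the spectral measure $\mu_\psi$ of $X$ in the initial state $\psi$.

Let $K$ be Kolmogorov complexity, in natural units. For the unmeasured system put $\rho_t=|U^t\psi|^2$ and $S_t=-\int\rho_t\log\rho_t\,dq$.

**Theorem 1 (intrinsic randomness).** *Let $\hbar>0$ and $\varepsilon$ be arbitrary.*

*(a) There is a function $h(\xi)$, with finitely many values in $[0,\log\lambda]$, such that for every state $\psi$ and $\mu_\psi$-almost every $\xi$,*

$$\lim_{t\to\infty}\frac{K(N_0,\dots,N_t)}t=\lim_{t\to\infty}\frac{-\log \mathrm{Prob}(N_0,\dots,N_t)}t=h(\xi),$$

$$\lim_{r\to0}\frac{\log\mu_\psi[\xi-r,\xi+r]}{\log r}=\frac{h(\xi)}{\log\lambda}.$$

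*(b) For every Schwartz state, $S_t/t\to\int h\,d\mu_\psi$.*

*(c) Under (2), $h$ is a strictly positive constant. Without (2), the same is true, for each fixed $\hbar$, $\kappa$ and $v$, for all but countably many $\varepsilon$.*

**Theorem 2 (correspondence).** *Assume (2). There is a constant $C$, depending only on $f$, such that for every $\hbar>0$ and every Schwartz state,*

$$\limsup_{t\to\infty}|S_{t+1}-S_t-h_{KS}|\le C\hbar^2,\qquad\text{hence}\qquad |h-h_{KS}|\le C\hbar^2 .$$

*Also $\log\lambda-h\le C/\hbar$. If $g\ne0$, then $h_{KS}<\log\lambda$, and for small $\hbar$ the spectrum of $X$ is purely singular continuous.*

The rate thus passes from the metric entropy at $\hbar\to0$ to the topological entropy $\log\lambda$ at $\hbar\to\infty$. For weak nonlinearity the passage is explicit.

**Theorem 3 (quantum enhancement of chaos).** *Fix $\hbar>0$ and put $z_k=2\pi^2\hbar k^2/\Delta$. As $\varepsilon\to0$,*

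$$h=\log\lambda-\frac{2\varepsilon^2}{\hbar^2}\sum_k|v_k|^2\sin^2z_k+o(\varepsilon^2),$$

$$h_{KS}=\log\lambda-\frac{2\varepsilon^2}{\hbar^2}\sum_k|v_k|^2z_k^2+o(\varepsilon^2).$$

*In particular, $h>h_{KS}$ for non-constant $v$ and all small $\varepsilon\neq0$.*

Section 3 estimates the increments of $S_t$, and so deduces Theorems 2 and 3 from Theorem 1. Sections 4 and 5 prove Theorem 1, using only the identities (3) and (4) from section 3.

# 3. Entropy of the wave function and its semiclassical transition

## 3.1. An estimate that does not deteriorate with time

Let $\psi$ be a Schwartz state; $U$ preserves this class. During a flight we write $\psi_{t,s}=e^{-isp^2/2\hbar}U^t\psi$, $0\le s\le1$, and usually omit the indices. The density is $\rho=|\psi|^2$ and the current is $j=\mathrm{Re}\,\bar\psi p\psi$. A prime denotes $\partial_q$.

We measure the distance from $\psi$ to a complex velocity field $u(s,q)$ by $\eta=(p-u)\psi$. This is a complex version of the modulated energy method [15].

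**Lemma 1.** *Let $u$ be smooth, with $u'$ and $u''$ bounded and $\mathrm{Re}\,u'\ge c>0$. Suppose that*

$$R=\partial_su+uu'-\tfrac{i\hbar}2u'',\qquad r=u(1,\cdot)+f-u(0,\cdot)$$

*are bounded. Then*

$$\limsup_{t\to\infty}\ \sup_s\|\eta_{t,s}\|\le C_c(\|R\|_\infty+\|r\|_\infty).$$

*Proof.* Since $[p^2,u]=-\hbar^2u''-2i\hbar u'p$, the Schrödinger equation gives

$$\partial_s\eta=-\tfrac i{2\hbar}p^2\eta-u'\eta-R\psi .$$

Hence $\|\eta_{t,s}\|\le e^{-cs}\|\eta_{t,0}\|+\|R\|_\infty$. At the kick, $\eta_{t+1,0}$ equals $\eta_{t,1}+r\psi_{t,1}$ times a function of modulus one. Iteration proves the claim. ∎

The real and imaginary parts of $\bar\psi p\psi=u\rho+\bar\psi\eta$ give

$$j=\rho\,\mathrm{Re}\,u+\mathrm{Re}\,\bar\psi\eta,\qquad \rho'=-\tfrac2\hbar\,(\rho\,\mathrm{Im}\,u+\mathrm{Im}\,\bar\psi\eta).\tag{3}$$

The continuity equation gives $dS/ds=-\int\rho'j/\rho$. To justify this at zeros of $\psi$, replace $\log\rho$ by $\log(\rho+\delta)$ in the derivative and let $\delta\to0$, using $|\rho'j|/\rho\le2\hbar|\psi'|^2$. With $\Phi=\|\rho'/\sqrt\rho\|_2$, the Cauchy–Schwarz inequality now yields

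$$\Big|\frac{dS}{ds}-\int\rho\,\mathrm{Re}\,u'\Big|\le\Phi\|\eta\|,\qquad \|\rho'\|_1\le\Phi\le\tfrac2\hbar\,(\|\mathrm{Im}\,u\|_\infty+\|\eta\|).\tag{4}$$

The simplest choice is

$$u=m(s)q,\qquad m(s)=\frac{\lambda-1}{1+(\lambda-1)s}.$$

Here $R=0$, $r=g$ and $\int_0^1m\,ds=\log\lambda$. Therefore

$$\limsup_{t\to\infty}|S_{t+1}-S_t-\log\lambda|\le C\|g\|_\infty^2/\hbar.$$

This proves the bound $C/\hbar$ in Theorem 2. It also reduces the bound $C\hbar^2$ to the case of small $\hbar$.

## 3.2. The classical motion

Assume (2). The tangent map of $F$ sends a slope $m\ge0$ to $m/(1+m)+f'$ and multiplies $\delta q$ by $1+m$. Slopes in $[\kappa_0,1+\max f']$ therefore form an invariant expanding cone, and $F$ is Anosov.

We use the standard theory of such maps [16]. The unstable slope $m^u$ is Hölder continuous on the torus, and the unstable leaves are smooth with uniformly bounded derivatives. Pesin's formula reads $h_{KS}=\int a$, where $a=\log(1+m^u)$.

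The recursion for slopes can be written as

$$e^{a\circ F}+e^{-a}=2+f'(q+p).\tag{5}$$

Following E. Hopf's device of integrating a Riccati equation [17], we integrate over the torus:

$$\int\cosh a=\cosh\log\lambda.\tag{6}$$

Jensen's inequality gives $h_{KS}\le\log\lambda$. Equality forces $a$, and hence $f'$, to be constant, so that $g=0$.

In the plane, $F$ has a fixed point $(q_*,0)$ with $f(q_*)=0$. Its unstable manifold is a graph $p=u_0(0,q)$ over the whole line. Free flight carries it into graphs $p=u_0(s,q)$ satisfying

$$\partial_su_0+u_0u_0'=0,\qquad u_0(1,\cdot)+f=u_0(0,\cdot),\qquad u_0'\ge\frac{\kappa_0}{1+\kappa_0}.$$

All $q$-derivatives of $u_0$ of positive order are bounded.

Let $L$ push densities forward by $q\mapsto q+u_0(0,q)$, which is the action of $F$ on this manifold. Put $a_0(q)=a(q,u_0(0,q))$. Equidistribution of unstable curves gives

$$\Big|\int a_0L^n\sigma-h_{KS}\int\sigma\Big|\le Ce^{-cn}(\|\sigma\|_1+\|\sigma'\|_1).\tag{7}$$

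We recall why. First let $\sigma$ be the indicator of an interval of length at most one. Thicken the corresponding arc by $\delta$ along the stable foliation, which is $C^{1+b}$ for some $b>0$ [18], and smooth it on the scale $\delta$. This changes the integral of $a\circ F^n$ by at most a positive power of $\delta$, uniformly in $n$. The new density has Hölder norm $O(\delta^{-2})$, so exponential decay of correlations [16] applies, and we take $\delta$ exponentially small. The general case follows by writing, on each $[k,k+1]$,

$$\sigma=\sigma(k)+\int_k^{k+1}\sigma'(r)1_{[r,k+1]}\,dr.$$

## 3.3. The correspondence principle

If $\phi(s,q)$ and all its $q$-derivatives are bounded, then the problem

$$\partial_sw+(u_0w)'=\phi,\qquad w(0,\cdot)=w(1,\cdot)$$

has a solution with the same property. Indeed, along characteristics the $k$-th derivative of $w$ is damped at the rate $(k+1)u_0'$ and is driven only by $\phi^{(k)}$ and lower derivatives of $w$. Solutions started from zero $n$ periods earlier therefore converge in every $C^k$ norm as $n\to\infty$.

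Let $w_1$ be the solution for $\phi=u_0''/2$, and $w_2$ the solution for $\phi=w_1w_1'-w_1''/2$. Both are real. For

$$u=u_0+i\hbar w_1+\hbar^2w_2$$

we have $r=0$ and $R=O(\hbar^3)$. For small $\hbar$, Lemma 1 gives $\|\eta\|\le C\hbar^3$ at all times $t\ge t_0(\psi,\hbar)$. For these times, (3) and (4) give $\Phi\le C$ and

$$\|j-\rho u_0\|_1+\|\rho'+2w_1\rho\|_1+\Big|\frac{dS}{ds}-\int\rho u_0'\Big|\le C\hbar^2.\tag{8}$$

During one flight, compare $\rho$ with the solution of

$$\partial_s\tilde\rho+(u_0\tilde\rho)'=0,\qquad\tilde\rho(0)=\rho_t.$$

Let $e=\rho-\tilde\rho$ and $E=\int_{-\infty}^qe$. Then $\partial_sE+u_0E'=-(j-\rho u_0)$, so $\|E\|_1\le C\hbar^2$.

By the equation for $w_1$, the function $\zeta=\tilde\rho'+2w_1\tilde\rho$ satisfies

$$\partial_s\zeta+(u_0\zeta)'=-u_0'\zeta.$$

Its $L^1$ norm therefore does not increase. Together with (8), this gives $\|e'\|_1\le C\|e\|_1+C\hbar^2$. For every $\delta>0$ we also have the elementary inequality

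$$\|e\|_1\le2\delta^{-1}\|E\|_1+\delta\|e'\|_1.$$

Taking $\delta$ small and fixed, we obtain

$$\|e\|_1+\|e'\|_1\le C\hbar^2.\tag{9}$$

Since $\int_0^1\!\int\tilde\rho u_0'\,dq\,ds=\int a_0\rho_t$, estimates (8) and (9) show that

$$S_{t+1}-S_t=\int a_0\rho_t+O(\hbar^2).$$

Moreover $\rho_{t+1}=L\rho_t+e_t$, where $e_t$ has integral zero and obeys (9). Thus

$$\rho_t=L^{t-t_0}\rho_{t_0}+\sum_{t_0\le n<t}L^{t-1-n}e_n .$$

Apply (7) to each term and sum the geometric series. The result is

$$\limsup_{t\to\infty}\Big|\int a_0\rho_t-h_{KS}\Big|\le C\hbar^2,$$

which proves the main estimate of Theorem 2.

Finally, if $g\ne0$ and $\hbar$ is small, then $0<h<\log\lambda$. By Theorem 1, every spectral measure of $X$ has local dimension strictly between 0 and 1, so it is singular and has no atoms. ∎

## 3.4. Weak nonlinearity at arbitrary $\hbar$

Constants in this subsection may depend on $\hbar$. Put $\omega_k=2\pi k$ and

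$$\ell_n(s)=\lambda^n(1+(\lambda-1)s),\qquad \theta_n(s)=\sum_{0\le n'<n}\int_0^1\ell_{n'}^{-2}+\int_0^s\ell_n^{-2}.$$

The ranges of the $\theta_n$ are consecutive intervals that fill $[0,1/\Delta)$. Define

$$w=\sum_{n\ge0}\sum_{k\ne0}\frac{i\omega_kv_k}{\ell_n}\exp\Big(\frac{i\omega_kq}{\ell_n}-\frac{i\hbar\omega_k^2\theta_n}2\Big).$$

Termwise differentiation shows that

$$\partial_sw+(mqw)'=\tfrac{i\hbar}2w'',\qquad w(0,\cdot)=w(1,\cdot)+v'.$$

For $u=mq+\varepsilon w$ we therefore have $r=0$ and $R=\varepsilon^2ww'$. At large times, $\|\eta\|=O(\varepsilon^2)$ and $\Phi=O(\varepsilon)$. From (4) and then (3),

$$\frac{dS}{ds}=m-\varepsilon\int\rho'\,\mathrm{Re}\,w+O(\varepsilon^3)=m+\frac{\varepsilon^2}\hbar\,\mathrm{Im}\int\rho\,w^2+O(\varepsilon^3).$$

The function $w^2$ is an absolutely convergent sum of exponentials, and $|\int\rho e^{i\omega q}|\le\min(1,\Phi/|\omega|)$. The nonzero frequencies therefore contribute $o(1)$ to $\int\rho w^2$ as $\varepsilon\to0$, uniformly in $s$ and in large $t$.

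Since $\lambda^n$ is irrational for $n\ne0$, frequency zero arises only by pairing $(n,k)$ with $(n,-k)$. Integrated over $s$, these terms give

$$\mathrm{Im}\sum_k\omega_k^2|v_k|^2\int_0^{1/\Delta}e^{-i\hbar\omega_k^2\theta}d\theta=-\frac2\hbar\sum_k|v_k|^2\sin^2z_k .$$

This proves the formula for $h$.

For the classical formula put $b=e^a-\lambda$. Equation (5) becomes

$$b\circ F=\frac b{\lambda(\lambda+b)}+\varepsilon v''(q+p).$$

As $\lambda+b\ge1$, we get $b=O(\varepsilon)$, and then

$$b=\varepsilon\sum_{n\ge0}\lambda^{-2n}v''(q\circ F^{-n})+O(\varepsilon^2).$$

At $\varepsilon=0$ the summands have disjoint Fourier supports. Hence

$$\int(a-\log\lambda)^2=\frac{\varepsilon^2\|v''\|_2^2}{\lambda^2-\lambda^{-2}}+o(\varepsilon^2).$$

Expanding (6) to second order gives

$$h_{KS}=\log\lambda-\frac{\varepsilon^2\|v''\|_2^2}{2\Delta^2}+o(\varepsilon^2),$$

which is the second formula of Theorem 3. ∎

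# 4. Non-demolition measurement and the complexity of its record

## 4.1. The exact unstable observable

From now on $\hbar$ and $\varepsilon$ are arbitrary and fixed. Put $y=p-(\lambda-1)q$, so that $x-y=\Delta q$ and $[x,y]=i\hbar\Delta$. The Heisenberg equations are

$$U^*xU=\lambda x+g(q_1),\qquad U^*yU=\lambda^{-1}y+g(q_1).$$

With $Y=y-\sum_{t\ge0}\lambda^{-t}g(q_{-t})$, they give

$$U^*XU=\lambda X,\qquad U^*YU=\lambda^{-1}Y.\tag{10}$$

The two series are operator versions of Franks' semiconjugacy [19], and (10) has the form of the quantum Anosov relations of [20]. For Schwartz $\psi$, it follows that $\|yU^t\psi\|$ is bounded for $t\ge0$, and that $X\psi=\Delta\lim\lambda^{-t}q_t\psi$. Thus $X$ is the rescaled position in the distant future.

Let $\Gamma=\mathbb Z[\lambda]$. For $\gamma=n+n'(1-\lambda^{-1})\in\Gamma$, let $T_\gamma$ be the unitary translation of $(q,p)$ by $(n',n)$. It shifts $x$ by $\gamma$ and $y$ by the Galois conjugate $\bar\gamma$.

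Since $v$ is periodic, $UT_\gamma U^*$ equals $T_{\lambda\gamma}$ up to a phase. Each $g(q_t)$ therefore commutes with every $T_\gamma$, and

$$T_\gamma^*XT_\gamma=X+\gamma,\qquad T_\gamma^*YT_\gamma=Y+\bar\gamma.\tag{11}$$

Fix a probability measure $\mu$ with $\mu(E)=0$ exactly when $1_E(X)=0$. Every $\mu_\psi$ is absolutely continuous with respect to $\mu$. By (10) and (11), the null sets of $\mu$ are preserved by the countable group $\mathcal G$ of maps $\xi\mapsto\lambda^n\xi+\gamma$.

## 4.2. Stationary random sequences

On $[0,1)$ let $\beta(\xi)=\lambda\xi\bmod1$, with digits $d_n=\lfloor\lambda\beta^{n-1}\xi\rfloor$. Then

$$\lambda^t\xi=\gamma_t+\beta^t\xi,\qquad\gamma_t=\sum_{n=1}^td_n\lambda^{t-n}.$$

Conjugation replaces $\lambda$ by $\lambda^{-1}$, so every $\gamma_t$ belongs to

$$\Lambda=\{\gamma\in\Gamma:\ |\bar\gamma|\le\lambda^2/(\lambda-1)\}.$$

The points of $\Lambda$ are uniformly separated, because $|\gamma\bar\gamma|\ge1$ for nonzero $\gamma\in\Gamma$ (Garsia's argument [21]). The intervals $[\gamma,\gamma+1)$, $\gamma\in\Lambda$, cover $[0,\infty)$. Since $\Lambda=-\Lambda$, all gaps of $\Lambda$ are at most 1, and these intervals cover $\mathbb R$.

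**Lemma 2.** *There is a function $\chi(\delta)$, tending to $0$ as $\delta\to0$, with the following property. For every Schwartz $\psi$, all $t\ge0$, and all Borel sets $E_\gamma\subset[0,1)$ with $\mu(E_\gamma)\le\delta$,*

$$\sum_{\gamma\in\Lambda}\mu_{U^t\psi}(\gamma+E_\gamma)\le C_\psi\,\chi(\delta).$$

*Proof.* Write $\langle x\rangle=(1+x^2)^{1/2}$. As $X-x$ is bounded, $1_{[0,1)}(X)\langle x\rangle$ extends to a bounded operator. Since $x$ and $y$ are canonically conjugate up to a factor,

$$\Omega=\big(1_{[0,1)}(X)\langle x\rangle\big)\,\langle x\rangle^{-1/4}(y-i)^{-1}$$

is compact. The projections $1_E(X)$ tend strongly to zero as $\mu(E)\to0$. Hence

$$\chi(\delta):=\sup_{\mu(E)\le\delta}\|1_E(X)\Omega\|^2\longrightarrow0.$$

For $E\subset[0,1)$ and Schwartz $\varphi$ we have

$$1_E(X)\varphi=1_E(X)\,\Omega\,(y-i)\langle x\rangle^{-3/4}\varphi.$$

Take $\varphi=T_\gamma^*U^t\psi$. Since $\bar\gamma$ is bounded on $\Lambda$, commuting $y$ to the right gives

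$$\begin{aligned}\mu_{U^t\psi}(\gamma+E_\gamma)&\le\chi(\delta)\,\|(y-\bar\gamma-i)\langle x-\gamma\rangle^{-3/4}U^t\psi\|^2\\&\le C\chi(\delta)\big(\|\langle x-\gamma\rangle^{-3/4}U^t\psi\|^2+\|\langle x-\gamma\rangle^{-3/4}yU^t\psi\|^2\big).\end{aligned}$$

By separation, $\sum_{\gamma\in\Lambda}\langle x-\gamma\rangle^{-3/2}$ is bounded. So is $\|yU^t\psi\|$, and the lemma follows. ∎

**Lemma 3.** *If $Z$ is a $\mathcal G$-invariant Borel set with $\mu(Z)>0$, then $Z\cap[0,1)$ carries a $\beta$-invariant probability measure $\nu\ll\mu$.*

*Proof.* By invariance under integer shifts, there is a unit vector $\varphi$ in the range of $1_{Z\cap[0,1)}(X)$. Let $\nu_t$ be the image of $\mu_\varphi$ under $\beta^t$; it is carried by $Z$. For any Schwartz state $\psi$, Lemma 2 gives

$$\nu_t(E)\le2\|\varphi-\psi\|+\mu_\psi(\beta^{-t}E)\le2\|\varphi-\psi\|+C_\psi\chi(\mu(E)).$$

The densities $d\nu_t/d\mu$ are therefore uniformly integrable. By the Dunford–Pettis theorem, their Cesàro means have a subsequence converging weakly in $L^1(\mu)$. The corresponding measures converge on every Borel set, so the limit is invariant and is carried by $Z$. ∎

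## 4.3. The complexity of an individual record

Consider three partitions: by the value of $N_t$, by $(N_0,\dots,N_t)$, and, on $[0,1)$, by $(d_1,\dots,d_t)$. In each, the cells are intervals of length at most $\lambda^{-t}$, and an interval of length $\lambda^{-t}$ meets at most $Ct$ cells. For the third partition this holds because the left endpoints are the separated points $\lambda^{-t}\gamma_t$. Two comparisons follow.

First, all endpoints lie in $\mathbb Q(\lambda)$ and can be compared effectively. The three complexities $K(N_t)$, $K(N_0,\dots,N_t)$ and $K(d_1,\dots,d_t)$ therefore differ by $O(\log t)$. Likewise, applying a fixed element of $\mathcal G$ to $\xi$ changes $K(N_t)$ by $O(\log t)$.

Second, let $I_t(\xi)=[\xi-\lambda^{-t},\xi+\lambda^{-t}]$, and let $Q_t(\xi)$ be the cell of $\xi$ in any of the three partitions. For any probability measure $\sigma$ on the partitioned set, summing over cells gives

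$$\int\frac{\sigma(I_t(\xi))}{\sigma(Q_t(\xi))}\,d\sigma(\xi)\le Ct.$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely

$$0\le\log\sigma(I_t)-\log\sigma(Q_t)\le3\log t\quad\text{for all large }t.\tag{12}$$

We also use the differentiation theorem for measures: if $\sigma\ll\mu$, then $\sigma(I_t)/\mu(I_t)$ has a finite positive limit $\sigma$-almost everywhere.

Let $Z$ be the set where $K(N_t)/t$ and $-t^{-1}\log\mu(I_t)$ fail to converge to a common limit. The images of $\mu$ under $\mathcal G$ are equivalent to $\mu$. Hence $Z$ is $\mathcal G$-invariant after modification on a null set.

Suppose that $\mu(Z)>0$, and take $\nu$ from Lemma 3. Under $\nu$ the digits form a stationary sequence over a finite alphabet. For such a sequence, both

$$-t^{-1}\log\nu(d_1,\dots,d_t)\qquad\text{and}\qquad t^{-1}K(d_1,\dots,d_t)$$

converge almost surely to the entropy rate of the ergodic component. These are the theorems of Shannon–McMillan–Breiman [22] and Brudno [1]. By the two comparisons and the differentiation theorem, $\nu(Z)=0$, which is a contradiction.

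The common limit $h(\xi)$ therefore exists $\mu$-almost everywhere and is $\mathcal G$-invariant. It is at most $\log\lambda$, since $N_t=O(\lambda^t)$. Applying (12) and the differentiation theorem to $\sigma=\mu_\psi$ gives all the limits in Theorem 1(a). That $h$ takes finitely many values is shown in section 5.1.

## 4.4. Agreement of the measured and unmeasured entropies

Let $\psi$ be a Schwartz state, and let $H_t$ be the Shannon entropy of $N_t$. The weights

$$\pi_n=\frac{c\lambda^{-t}}{1+\lambda^{-2t}n^2}$$

have sum at most 1 for a suitable fixed $c$. The event $\mathrm{Prob}(N_t)<e^{-r}\pi_{N_t}$ therefore has probability at most $e^{-r}$. Also

$$-\log\pi_{N_t}\le t\log\lambda+C+2\log(2+|\xi|),$$

and $\xi$ has a finite second moment. Thus the variables $-t^{-1}\log\mathrm{Prob}(N_t)$ are uniformly integrable, and

$$H_t/t\to\int h\,d\mu_\psi.\tag{13}$$

To prove Theorem 1(b) it remains to bound $H_t-S_t$. We do this in three steps, taking all distributions in the state $U^t\psi$.

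*From $X$ to $x$.* The theorem of Aleksandrov and Peller [23] states that

$$\|\phi(X)-\phi(x)\|\le C\|X-x\|^{1/2}$$

for self-adjoint operators with bounded difference, whenever $\phi$ has Hölder-$\frac12$ seminorm at most 1. By Kantorovich duality for the metric $|\xi-\xi'|^{1/2}$, the distributions of $X$ and $x$ have a coupling with $\mathbb E|\xi-\xi'|^{1/2}\le C$. An integer variable with a bounded moment of order $\frac12$ has bounded entropy. The entropies of $\lfloor X\rfloor$ and $\lfloor x\rfloor$ therefore differ by $O(1)$.

*From $x$ to $q$.* The operator $x$ is a fixed multiple of $q+s_*p$, where $s_*=\lambda/(\lambda-1)$. Its density $\sigma$ is thus a rescaled position density after a free flight of duration $s_*$. Use (4) with $u=m(s)q$ on $[0,s_*]$. Here

$$\|\eta\|=\frac{\|yU^t\psi\|}{1+(\lambda-1)s}$$

is bounded, and so are $\Phi$ and $dS/ds$. Hence $-\int\sigma\log\sigma=S_t+O(1)$ and $\|\sigma'\|_1=O(1)$.

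*From the density to the integer part.* With $P_n=\int_n^{n+1}\sigma$, the entropy of $\lfloor x\rfloor$ exceeds $-\int\sigma\log\sigma$ by

$$0\le\sum_n\int_n^{n+1}\sigma\log\frac\sigma{P_n}\le\sum_n\Big(\max_{[n,n+1]}\sigma-P_n\Big)\le\|\sigma'\|_1 .$$

This proves Theorem 1(b). ∎

# 5. Ergodicity at finite $\hbar$ and the positivity of complexity

## 5.1. Finitely many invariant sectors

Let $M$ be the algebra of bounded operators commuting with all $T_\gamma$. By the commutation theorem for lattice translations [24], $M$ is the von Neumann algebra generated by $W_{k,l}=e^{2\pi i(kq+lp)}$, $(k,l)\in\mathbb Z^2$. It has a faithful normal trace $\tau$ for which the $W_{k,l}$ are an orthonormal basis of $\mathcal H=L^2(M,\tau)$.

The evolution $\alpha(A)=U^*AU$ is unitary on $\mathcal H$. Writing $\mathrm{ad}\,B=[B,\cdot\,]$, we have

$$\alpha=\alpha_0e^{-i\varepsilon G},\qquad G=\hbar^{-1}\mathrm{ad}\,v(q),$$

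where $\alpha_0$ permutes the basis by an integer matrix with eigenvalues $\lambda^{\pm1}$. The operators $\mathrm{ad}\,q$ and $\mathrm{ad}\,p$ are diagonal, with entries $-2\pi\hbar l$ and $2\pi\hbar k$.

Since $X-x$ and $Y-y$ lie in $M$, the operators $\mathrm{ad}X$ and $\mathrm{ad}Y$ are bounded self-adjoint perturbations of $\mathrm{ad}\,x$ and $\mathrm{ad}\,y$. Rapidly decreasing sequences form a common core preserved by $\alpha$. So (10) gives

$$\alpha(\mathrm{ad}X)\alpha^{-1}=\lambda\,\mathrm{ad}X,\qquad\alpha(\mathrm{ad}Y)\alpha^{-1}=\lambda^{-1}\mathrm{ad}Y .$$

We now use Mautner's scaling argument from classical ergodic theory. If $A$ is an eigenvector of $\alpha$, the spectral measures of $\mathrm{ad}X$ and $\mathrm{ad}Y$ in $A$ are finite and invariant under dilation by $\lambda$. They are therefore concentrated at zero, and $A$ lies in the common kernel of the two operators.

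On this kernel $\|(\mathrm{ad}\,x)A\|+\|(\mathrm{ad}\,y)A\|\le C\|A\|$, that is,

$$\sum(k^2+l^2)|A_{k,l}|^2\le C\sum|A_{k,l}|^2.\tag{14}$$

The unit ball of the kernel is thus compact, and the kernel has finite dimension.

Because $h$ is $\mathcal G$-invariant, the spectral projections of $h(X)$ belong to $M$ and are fixed by $\alpha$. Hence $h$ has finitely many values outside a null set. This completes Theorem 1(a).

## 5.2. A single sector

Call $\alpha$ *totally ergodic* if no root of unity is an eigenvalue of $\alpha$ on $\mathcal H_0=\{1\}^\perp$. In that case every power $\alpha^n$, $n\geq1$, fixes only scalars, and $h$ is constant. We verify total ergodicity in both cases of Theorem 1(c).

*The hyperbolic case.* Assume (2), let $A$ be an eigenvector of $\alpha$, and put $D=\mathrm{ad}\,q$. By (14), we may apply the equation of motion $q_1+q_{-1}=2q+f(q)$ in the form

$$\alpha D\alpha^{-1}A+\alpha^{-1}D\alpha A=2DA+(\mathrm{ad}f(q))A.$$

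Each term on the left has norm $\|DA\|$.

Expand $A=\sum_lA_l(q)e^{2\pi ilp}$. On the $l$-th term, $D$ is multiplication by $-2\pi\hbar l$, and $\mathrm{ad}f(q)$ is multiplication by $f(q)-f(q+2\pi\hbar l)$. Taking the scalar product with $DA$ and using (2), we get

$$2\|DA\|^2\ge(2+\kappa_0)\|DA\|^2.$$

Thus $DA=0$. Then also $\mathrm{ad}(q+p)A=\alpha D\alpha^{-1}A=0$, so $A$ is a scalar.

*Arbitrary strength.* We use an anisotropic weight of the kind employed for classical resonances [25]. For $\mathbf n=(k,l)\ne0$, let $n_\pm$ be linear coordinates that $\alpha_0$ multiplies by $\lambda^{\pm1}$. For $Q\ge1$ put

$$\varpi(\mathbf n)=\frac{Q+|n_-|}{Q+|n_+|},$$

and consider the space of sequences with norm $\|\varpi A\|_{\ell^2}$. By (14), it contains every eigenvector of $\alpha$ in $\mathcal H_0$.

One step of $\alpha_0$ multiplies the weight by

$$\frac{Q+|n_-|/\lambda}{Q+|n_-|}\cdot\frac{Q+|n_+|}{Q+\lambda|n_+|}.$$

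This is less than 1, and its upper limit as $|\mathbf n|\to\infty$ is at most $1/\lambda$. On the weighted space, $\alpha_0$ therefore has norm less than 1 and essential norm at most $1/\lambda$.

The matrix elements of $G$ decrease rapidly with $|\mathbf n-\mathbf n'|$, and

$$|\varpi(\mathbf n)/\varpi(\mathbf n')-1|\le C|\mathbf n-\mathbf n'|^2/Q.$$

Schur's test gives $\varpi G\varpi^{-1}=G+O(1/Q)$. As $G$ is self-adjoint, the weighted norm of $e^{-i\varepsilon G}$ is at most

$$\exp\big(|\mathrm{Im}\,\varepsilon|\,\|G\|+C|\varepsilon|/Q\big).$$

Fix $\varepsilon_0>0$. For large $Q$ this bound is less than $\lambda$ in a connected complex neighbourhood of $[-\varepsilon_0,\varepsilon_0]$. For each root of unity $z$, the operators $z-\alpha$ form an analytic Fredholm family there, invertible at $\varepsilon=0$. By the analytic Fredholm theorem they are invertible for all but finitely many $\varepsilon\in[-\varepsilon_0,\varepsilon_0]$. The union of these exceptions over all $z$ and all integers $\varepsilon_0$ is countable.

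## 5.3. The rate cannot vanish

**Lemma 4.** *If $\alpha$ is totally ergodic, then $\mu$ has no atoms.*

*Proof.* The set of atoms is $\mathcal G$-invariant. If it is nonempty, Lemma 3 gives an atomic $\beta$-invariant probability. The mass of an atom cannot decrease along its orbit, so some atom $\xi$ is periodic: $\lambda^n\xi=\xi+\gamma_0$ with $n\ge1$ and $\gamma_0\in\Gamma$.

Put $V=T_{\gamma_0}^*U^n$. By (10) and (11), for a suitable real $\xi'$,

$$V^*(X-\xi)V=\lambda^n(X-\xi),\qquad V^*(Y-\xi')V=\lambda^{-n}(Y-\xi').$$

So $V$ commutes with the projection $P=1_{\{\xi\}}(X)$.

Choose a Schwartz $\psi$ with $P\psi\ne0$. The norms $\|yV^k\psi\|$, $k\ge0$, are bounded, and $P(y-i)^{-1}$ is compact as in Lemma 2. The forward orbit of $P\psi$ under $V$ is therefore precompact. It follows that $V$ has a unit eigenvector $\varphi$ in the range of $P$. The scaling argument of section 5.1 gives $Y\varphi=\xi'\varphi$. Hence $\varphi$ lies in the domains of both $x$ and $y$.

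The vectors $T_\gamma\varphi$ belong to distinct eigenvalues of $X$, so they are orthonormal. The projection onto their span commutes with every $T_\gamma$ and with $U^n$. By total ergodicity it is the identity, and these vectors form a basis.

Battle's proof of the Balian–Low theorem [26] now gives a contradiction. Orthogonality implies $\langle x\varphi,T_\gamma\varphi\rangle=\langle T_\gamma^*\varphi,x\varphi\rangle$, and likewise for $y$. Parseval's identity then yields $\langle x\varphi,y\varphi\rangle=\langle y\varphi,x\varphi\rangle$. This is incompatible with $[x,y]=i\hbar\Delta$. ∎

Fix a Schwartz state $\psi$. The outcomes $N_t$ and $N_{t+n}$ are $\lfloor\zeta\rfloor$ and $\lfloor\lambda^n\zeta\rfloor$, where $\zeta$ has distribution $\mu_{U^t\psi}$. In each interval $[k,k+1)$, select the subinterval corresponding to the most probable value of $\lfloor\lambda^n\zeta\rfloor$. Let $J$ be the union of the selected subintervals.

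Each set $J\cap[\gamma,\gamma+1)$ consists of at most two intervals of length at most $\lambda^{-n}$. By Lemmas 4 and 2, we can fix $n$ so large that $\mu_{U^t\psi}(J)\le1/(2e)$ for all $t$. Jensen's inequality gives

$$H(N_{t+n}\,|\,N_t)\ge-\log\mu_{U^t\psi}(J)\ge1+\log2 .$$

On the other hand, $N_{t+n}$ leaves at most two possibilities for $N_t$. Therefore $H_{t+n}\ge H_t+1$ for every $t$, and (13) gives $h\ge1/n>0$. This completes the proof of Theorem 1. ∎

# 6. Complexity within ordinary quantum mechanics

The linear system already spreads over a length of order $\lambda^t$, and instability alone accounts for its rate $\log\lambda$. The nonlinear system spreads over the same length, by (10), but its probability concentrates on only $e^{ht+o(t)}$ outcomes. Theorem 2 shows that this concentration reproduces the metric entropy of the classical map at arbitrarily late times.

Theorem 3 gives the correction due to diffraction. For $\kappa=1$ and $v=\cos2\pi q$ it reads

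$$h=\log\frac{3+\sqrt5}2-\frac{\varepsilon^2}{\hbar^2}\sin^2\frac{2\pi^2\hbar}{\sqrt5}+o(\varepsilon^2).$$

Three features sought in [3] are thus obtained for this family without changing the Schrödinger equation: positive complexity, fractal structure, and a regular passage to classical chaos.

The result has three limits. The motion is unbounded, and the objection of [2] still applies to systems with discrete spectrum. Born's rule is assumed rather than derived. Convergence to $h_{KS}$ is proved only under (2), although existence and positivity of the rate extend beyond that condition. Within these limits, the answer to (1) is:

$$\begin{array}{c}\text{A closed nonlinear quantum system can produce complexity forever, at every }\hbar>0.\\ \text{Under (2), its rate is the Kolmogorov–Sinai entropy up to }O(\hbar^2).\end{array}\tag{15}$$
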